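\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE Cohomology of complements of hyperelliptic theta divisors,\\[2mm]
and singular level sets of variants of the Mumford system}
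\\[6mm]
\begin{small}
\textbf{Abstract:}~
We prove two theorems. The first determines the integral cohomology ring of
a hyperelliptic Jacobi variety from which the translates of the theta
divisor by an arbitrary finite set of points of the curve have been removed.
Nakayashiki and Inoue--Yamazaki had found the Betti numbers for three special
sets, of at most three points. The second says that the complex of commuting
flows of the associated integrable system has these same Betti numbers on
every level set, however singular. This applies to the even Mumford system
and to both hyperelliptic Prym systems.
\end{small}

\section{Introduction}

Fix an integer $g\geq 1$. The systems studied here are described by a Lax matrix
\begin{equation}\label{lax}
 l(x)=\begin{pmatrix} v(x)&w(x)\\ u(x)&-v(x)\end{pmatrix}
\end{equation}
with polynomial entries, and by commuting vector fields $D_1,\dots,D_g$ which
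preserve $f=uw+v^2$. Let $\A_f$ be the affine ring of the level set over $f$.
Following Nakayashiki and Smirnov \cite{NS}, one forms the complex
\[
 C_f^*=\A_f\otimes\Lambda[dt_1,\dots,dt_g],\qquad d=\sum_i dt_i\wedge D_i ,
\]
whose top cohomology is $\A_f/\sum_iD_i\A_f$. For generic $f$ this is the de Rham
complex of the level set, and each component of the level set is the
complement of some translates of the theta divisor in the Jacobi variety $J$
of a hyperelliptic curve $X$. One translate is removed for the Mumford system
\cite{Mum}, two for the even Mumford system, and three for the hyperelliptic
Prym systems \cite{FV}.

The Betti numbers of the complement were found by Nakayashiki \cite{N1} in the
first case, and by Inoue and Yamazaki \cite{IY} for the configurations of two
and three translates recalled in Theorem \ref{known}. Nakayashiki and Smirnov
conjectured that for the Mumford system $\dim H^k(C_f^*)$ does not depend on $f$.
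The cases $g=2,3$ follow from \cite{CN,N2}. For the other systems,
Inoue and Yamazaki gave evidence for the same statement: the $q$-Euler
characteristic of the most degenerate complex $C_0^*$ tends to the generic
Euler characteristic as $q\to1$. Their results leave open whether $H^k(C_0^*)$
is finite dimensional.

We obtain the following results.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item
Let $S\subset X$ be any set of $s\geq1$ points, lying over $m$ points of
$\mathbb{P}^1$. The complement in $J$ of the corresponding $s$ translates has
torsion free cohomology, and we give a presentation of its cohomology ring
over $\Z$ (Theorem \ref{mainA}). For $k\leq g$ its $k$-th Betti number is the
integer $h_k(s,m)$ defined by
\begin{equation}\label{betti}
 \sum_{k\geq0}h_k(s,m)\,t^k=(1+t)^{2g+s-1}(1-t^2)^{2-m}.
\end{equation}
\item
For any curve $y^2=f(x)$, with $f$ monic of degree $2g+1$ or $2g+2$, and any
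finite set of marked points on it, there is a level set of Mumford type.
The curve and the points may be singular. The cohomology of its complex has the
dimensions \eqref{betti} (Theorem \ref{mainB}). In particular $\dim H^k(C_f^*)$
is independent of $f$ for all the systems above, and we find the character
of each $H^k(C_0^*)$ (Theorem \ref{four}).
\end{enumerate}

Both proofs add one translate at a time, as in the deletion--restriction method
for hyperplane arrangements. Intersection cohomology, on which \cite{N1,IY}
rely, is not needed, and this lets us work over $\Z$. On a singular level set
the topological residue sequence is unavailable. We recover it from a Riccati
equation satisfied by the slope of an eigenvector of $l(x)$.

The topology is treated in \S2. In \S3 we introduce the marked systems,
prove (2), and specialize to the systems of \cite{IY}.

\section{Integral cohomology of affine Jacobi varieties}

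\subsection{Statement of the result}

Let $\pi:X\to\mathbb{P}^1$ be a double cover by a smooth projective curve of
genus $g$, with involution $p\mapsto\bar p$, and let $O$ be a ramification point.
We write $M(r)$ for the $r$-th symmetric product of a space $M$.
Let $W_r\subset J$ be the image of the Abel--Jacobi map $X(r)\to J$ based at $O$,
and put $W_{-1}=\emptyset$. Thus $W_g=J$, and $W_{g-1}$ is a theta divisor.
For a finite non-empty set $S\subset X$ put
\[
 W_{r-1}^S=\bigcup_{p\in S}\bigl(W_{r-1}+[p-O]\bigr),\qquad
 s=|S|,\qquad m=|\pi(S)|.
\]
The earlier results read as follows. We shall not use them.

\begin{theorem}[\cite{N1}; \cite{IY}, Theorem 2.4]\label{known}
Let $0\leq k\leq r\leq g$ and $p\neq\bar p$. For $S=\{O\}$, $\{p,\bar p\}$ and
$\{O,p,\bar p\}$, the dimension of $H^k(W_r\setminus W_{r-1}^S,\C)$ is respectively
\[
 \binom{2g}{k}-\binom{2g}{k-2},\qquad
 \binom{2g+1}{k}-\binom{2g+1}{k-2},\qquad \binom{2g+2}{k}.
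\]
\end{theorem}

We write $\xi^{(j)}=\xi^j/j!$, and $\Gamma[\xi]=\bigoplus_{j\ge0}\Z\xi^{(j)}$ for the
divided power algebra. Let $V=H^1(J,\Z)$, with a symplectic basis
$\varepsilon_i,\varepsilon_i'$, and let
$\theta=\sum_i\varepsilon_i\wedge\varepsilon_i'$ be the class of the theta divisor.
All $\theta^{(j)}$ belong to $\Lambda V=H^*(J,\Z)$. Define graded commutative rings
\[
 P=\Lambda V/(\theta^{(1)},\theta^{(2)},\dots),\qquad
 \cH(S)=P\otimes\Lambda[\alpha_1,\dots,\alpha_{s-1}]
          \otimes\Gamma[\xi_1,\dots,\xi_{m-1}],
\]
where $\deg\alpha_i=1$ and $\deg\xi_i=2$.

\begin{theorem}\label{mainA}
For every finite non-empty $S\subset X$ and $0\leq r\leq g$, there is an
isomorphism of graded $H^*(J,\Z)$-algebras
\[
 H^*(W_r\setminus W_{r-1}^S,\Z)\simeq \cH(S)/\cH(S)^{>r}.
\]
The group $H^k(W_r\setminus W_{r-1}^S,\Z)$ is free of rank $h_k(s,m)$ for
$k\leq r$, and is zero for $k>r$.
\end{theorem}

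The numbers in Theorem \ref{known} are $h_k(1,1)$, $h_k(2,1)$ and $h_k(3,2)$.

\subsection{Notation and reformulation}\label{notation}

Put $Y=X\setminus S$. For any $r\geq0$ let $U_r(S)\subset Y(r)$ be the set of
divisors which contain no fiber $p+\bar p$ of $\pi$. Its inverse image in $Y^r$
is the complement of a divisor in a smooth affine variety. Hence that inverse
image and $U_r(S)$ are smooth affine varieties of dimension $r$.

Let $r\leq g$. An effective divisor of degree $r$ moves in its linear system
exactly when it contains a fiber of $\pi$ (\cite{ACGH}, p.~13).
If it moves, its class lies in $W_{r-1}+[p-O]$ for all $p$. If it does not,
this happens only for $p$ in its support. So $U_r(S)$ is the inverse image of
$W_r\setminus W_{r-1}^S$ in $X(r)$. The Abel--Jacobi map between these two spaces
is proper, bijective and immersive, whence
\[
 U_r(S)\simeq W_r\setminus W_{r-1}^S\qquad(r\leq g).
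\]

Let $a\in\{1,2\}$ and let $\beta$ be a regular $a$-form on $U_a(S)$. Sum its
pull-backs over all $a$-element subsets $I$ of the $r$ points of a divisor:
\[
 \beta_{[r]}=\sum_{|I|=a}\mathrm{pr}_I^*\beta .
\]
This form is $\fS_r$-invariant, so it descends to a closed regular form on
$U_r(S)$. We use the same notation for complex cohomology classes, and we omit
$[r]$ when it is clear. A closed form is called \emph{integral} if its class
comes from cohomology with coefficients in $\Z$.

We shall prove Theorem \ref{mainA} in the following form.
\begin{itemize}
\item[$(*_S)$]
There are integral forms $\alpha_1,\dots,\alpha_{s-1}$ on $U_1(S)$ and
$\xi_1,\dots,\xi_{m-1}$ on $U_2(S)$ with this property. For all $r\leq g$, the ring
$H^*(U_r(S),\Z)$ is torsion free, and these forms together with the Abel--Jacobi
map identify it with $\cH(S)/\cH(S)^{>r}$.
\end{itemize}

\subsection{Known results}

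A smooth affine variety of dimension $r$ has no integral cohomology in degrees
above $r$ (Andreotti--Frankel), and its complex cohomology is computed by
regular forms (Grothendieck). We also need the following result, which applies
because a once punctured curve is homotopy equivalent to a bouquet of $2g$ circles.

\begin{proposition}[\cite{Ong}]\label{ong}
Let $s=1$. Then $Y(r)$ has the homotopy type of the $r$-skeleton of the torus
$(S^1)^{2g}$ with its product cell structure. Consequently the Abel--Jacobi map
gives $\Lambda^kV\simeq H^k(Y(r),\Z)$ for $k\leq r$, and the higher groups vanish.
\end{proposition}

For $p\notin S$, let $Z_p\subset U_r(S)$ be the smooth hypersurface of divisors
containing $p$. The map $\fd\mapsto\fd+p$ is an isomorphism
$i_p:U_{r-1}(S\cup\bar p)\to Z_p$, also when $p=\bar p$.
The Gysin sequence with coefficients in $\Z$ or $\C$ is therefore
\begin{equation}\label{gysin}
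 H^k(U_r(S))\to H^k(U_r(S\cup p))\xrightarrow{\Res_p}
 H^{k-1}(U_{r-1}(S\cup\bar p))\to H^{k+1}(U_r(S)).
\end{equation}
On closed forms with a simple pole, $\Res_p$ is $2\pi\sqrt{-1}$ times the
Poincar\'e residue; we normalize residues of forms in this way throughout \S2.
We have $\Res_p(\gamma a)=\Res_p(\gamma)\,i_p^*a$ for $a\in H^*(U_r(S))$.
Note that $i_p^*\beta_{[r]}=\beta_{[r-1]}$, and that $i_p^*$ is compatible with
pull-back from $H^*(J)$.

\subsection{Three lemmas}

The first lemma is a form of the Lefschetz decomposition over $\Z$, for which
see \cite{FM}. We include a proof.

\begin{lemma}\label{lef}
There is a set $B$ of homogeneous elements of $\Lambda V$ such that the
$\theta^{(j)}b$ with $b\in B$, $j\geq0$ and $2j+\deg b\leq g$ form a basis of
$\Lambda^{\leq g}V$. For $k\leq g$ the elements of $B$ of degree $k$ form a basis
of $P^k$, and their number is $\binom{2g}{k}-\binom{2g}{k-2}$.
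\end{lemma}
{\it Proof.}
Let $y^{(j)}\in\Gamma[y]$ act on $\Lambda V$ as $\theta^{(j)}$, and put
$\Gamma_n=\Gamma[y]/(y^{(j)}:j>n)$. We claim that $\Lambda V$ has a finite
filtration by graded submodules in which each quotient is some $\Gamma_{g-k}$
with generator in degree $k$. This is clear for $g=0$.

Adjoin a new symplectic pair $\varepsilon,\varepsilon'$ and put
$z=\varepsilon\wedge\varepsilon'$. A quotient $\Gamma_n$ is replaced by
\[
 \Gamma_n\varepsilon\oplus\Gamma_n\varepsilon'\oplus(\Gamma_n\oplus\Gamma_nz),
\]
on which $y^{(j)}$ acts as $y^{(j)}+y^{(j-1)}z$. The first two summands are copies
of $\Gamma_n$. In the third, the elements $y^{(j)}+y^{(j-1)}z$ with
$0\leq j\leq n+1$ span a copy of $\Gamma_{n+1}$. The quotient by it has the basis
$y^{(j)}z$ with $0\leq j<n$, and is a copy of $\Gamma_{n-1}$. The degrees of the
four generators exceed the old degree by $1,1,0,2$. This proves the claim.

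Take for $B$ homogeneous lifts of the generators. Then the $\theta^{(j)}b$ with
$j\leq g-\deg b$ form a basis of $\Lambda V$, and the bound on $j$ is automatic in
degrees $\leq g$. In these degrees the ideal defining $P$ is spanned by the basis
elements with $j\geq1$. The remaining assertions follow. ~~$\square$

\medskip
In particular $\cH(S)^k$ is free of rank $h_k(s,m)$ for $k\leq g$.

\begin{lemma}\label{cycle}
Let $(M_a)_{a\ge0}$ be either the sequence $Y(a)$ or the sequence $U_a(S)$.
Let $\Sigma\subset M_2$ be a properly embedded oriented real surface, Poincar\'e
dual to $\xi\in H^2(M_2,\C)$. For $2j\leq r$, let $N$ be the inverse image of $M_r$
under the addition map $\sigma_j:\Sigma(j)\times Y(r-2j)\to Y(r)$.
Then $\sigma_j:N\to M_r$ is proper, and $\sigma_{j*}[N]$ is dual to
$\xi_{[r]}^{(j)}$.

Consequently, if $\xi$ is an integral $2$-form on $U_2(S)$, all $\xi_{[r]}^{(j)}$
are integral. Also $\alpha_{[r]}$ is integral for each integral $1$-form $\alpha$
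on $Y$.
\end{lemma}
{\it Proof.}
Symmetric products of oriented surfaces are oriented manifolds, so the
Borel--Moore class $[N]$ is defined. Addition of divisors on $Y$ is proper, and
every subdivisor of degree two of a point of $M_r$ lies in $M_2$, where $\Sigma$
is closed. This gives properness.

Let $\widetilde M_r\subset Y^r$ be the inverse image of $M_r$ and let
$G=\fS_2^j\times\fS_{r-2j}$. Then $\widetilde M_r/G$ is open in
$M_2^j\times Y(r-2j)$. Its intersection with $\Sigma^j\times Y(r-2j)$ is dual to
$\xi\times\dots\times\xi\times1$, and maps to $N$ with degree $j!$.
Push-forward along $\widetilde M_r/G\to M_r$ is summation over $\fS_r/G$.
So $j!\,\sigma_{j*}[N]$ is dual to
$\sum\mathrm{pr}_{I_1}^*\xi\cdots\mathrm{pr}_{I_j}^*\xi$, the sum being over
sequences of disjoint pairs. If two pairs $I,I'$ meet, then
$\mathrm{pr}_I^*\xi\cdot\mathrm{pr}_{I'}^*\xi$ comes from $H^4$ of an affine variety
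of dimension at most three, and vanishes. Hence the sum equals $\xi_{[r]}^j$.

Every class in $H^2(M_2,\Z)$ is dual to some $\Sigma$, namely the zero set of a
transverse smooth section of the corresponding line bundle. This gives the
assertion on $\xi$, the case $2j>r$ being trivial. Finally, the product of the
values of $\exp(2\pi\sqrt{-1}\int\alpha)$ over the points of a divisor is a map
$Y(r)\to\C^\times$ with class $\alpha_{[r]}$. ~~$\square$

\begin{lemma}\label{lift}
Let $p\notin S$ and $a\geq1$. Every integral $(a-1)$-form $\beta$ on
$U_{a-1}(S\cup\bar p)$ is the residue of an integral $a$-form on $U_a(S\cup p)$
with at most a simple pole along $Z_p$.
\end{lemma}
{\it Proof.}
Since $H^{a+1}(U_a(S),\Z)=0$, the sequence \eqref{gysin} gives an integral class
$c$ with residue $[\beta]$. Since $U_a(S)$ is affine, there is an $a$-form $\gamma$
with at most a simple pole and with residue $\beta$. The class $c-[\gamma]$ comes
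from $H^a(U_a(S),\C)$. Add to $\gamma$ a regular form on $U_a(S)$ representing it.
~~$\square$

\subsection{Proof of $(*_S)$ for one point}

Let $S=\{o\}$, with $o$ arbitrary, and write $U_r=U_r(S)$. We show by induction on
$r\leq g$ that $H^*(U_r,\Z)=P/P^{>r}$. We stratify $Y(r)$ by the number of fibers in
a divisor, as is done for common factors in the study of rational functions
\cite{Seg}.

The fibers of $\pi$ contained in $Y$ form a closed curve
$\Sigma\simeq\C$ in $Y(2)$. Its inverse image in $Y^2$ is the graph of the
involution, whose class in $H^2(Y^2)=V\otimes V$ is
$\pm\sum_i(\varepsilon_i\otimes\varepsilon_i'-\varepsilon_i'\otimes\varepsilon_i)$.
As $H^2(Y)=0$, the class $\xi$ dual to $\Sigma$ satisfies $\xi_{[r]}=\pm\theta$.

Let $\Delta_j$ be the image of $\sigma_j:\C^j\times Y(r-2j)\to Y(r)$, where
$\C^j=\Sigma(j)$. The $\Delta_j$ form a decreasing sequence of closed sets, and
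$U_r=Y(r)\setminus\Delta_1$. An effective divisor is uniquely a sum of fibers and
of a divisor containing no fiber. So $\sigma_j$ restricts to a homeomorphism
\[
 \sigma_j^{-1}(\Delta_j\setminus\Delta_{j+1})=\C^j\times U_{r-2j}
 \longrightarrow\Delta_j\setminus\Delta_{j+1}.
\]
It is compatible with the Abel--Jacobi maps, because $p+\bar p\sim2O$.

For $j\geq1$ and $b\in B$ with $\deg b\leq r-2j$, put
\[
 c_{j,b}=\sigma_{j*}\bigl(b\cap[\C^j\times Y(r-2j)]\bigr)\in H^{BM}_*(\Delta_j,\Z).
\]
By the induction hypothesis and Poincar\'e duality, for fixed $j$ these classes
restrict to a basis of $H_*^{BM}(\Delta_j\setminus\Delta_{j+1},\Z)$. So the long
exact sequence for $\Delta_{j+1}\subset\Delta_j$ breaks into short ones.
By descending induction on $j$, all the $c_{j,b}$ together form a basis of
$H_*^{BM}(\Delta_1,\Z)$.

By Proposition \ref{ong}, Lemma \ref{cycle} and the projection formula, the image
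of $c_{j,b}$ in the torsion free group $H_*^{BM}(Y(r),\Z)\simeq\Lambda^{\leq r}V$ is
$\pm\theta^{(j)}b$. These elements are independent by Lemma \ref{lef}. The long
exact sequence for $\Delta_1\subset Y(r)$ now shows that $H^*(U_r,\Z)$ is the
quotient of $\Lambda^{\leq r}V$ by their span, which is $P/P^{>r}$. ~~$\square$

\subsection{Proof of $(*_S)$ in general}

Assume $(*_S)$ and let $p\notin S$. Below, $a$ runs through a homogeneous basis of
$\cH(S)^{\leq g}$. By Lemma \ref{lift} there is an integral form $\alpha$ on
$U_1(S\cup p)$ with a simple pole of residue $1$ at $p$.

{\it Case 1: $\bar p\in S$.}
Here $\cH(S\cup p)=\cH(S)\otimes\Lambda[\alpha]$. The target of $\Res_p$ in
\eqref{gysin} is $H^*(U_{r-1}(S),\Z)$, which is free on the $a$ of degree $<r$,
and $\Res_p(\alpha a)=a$. So \eqref{gysin} breaks into split short exact
sequences, and $(*_{S\cup p})$ follows.

{\it Case 2: $\bar p\notin S$.}
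Here $\cH(S\cup p)=\cH(S)\otimes\Lambda[\alpha]\otimes\Gamma[\xi]$. Choose
$\bar\alpha$ for $\bar p$ as we chose $\alpha$ for $p$, with $\bar\alpha=\alpha$ if
$\bar p=p$. By Lemma \ref{lift} there is an integral form $\xi$ on $U_2(S\cup p)$
with a simple pole along $Z_p$ and residue $\bar\alpha$. Put
$\bar\xi=\xi-\alpha_{[2]}\wedge\bar\alpha_{[2]}$. Then
$\bar\xi_{[r]}=\xi_{[r]}-\alpha_{[r]}\wedge\bar\alpha_{[r]}$ for all $r$.

Near a general point of $Z_p$, exactly one point of the divisor is close to $p$.
Let $\zeta$ be its local coordinate, centered at $p$, and put
$\epsilon=d\zeta/(2\pi\sqrt{-1}\,\zeta)$. Up to regular forms divisible by $d\zeta$,
\[
 \alpha_{[r]}\equiv\epsilon+\alpha_{[r-1]},\qquad
 \xi_{[r]}\equiv\epsilon\wedge\bar\alpha_{[r-1]}+\xi_{[r-1]} .
\]
So $\xi^{(j)}$ and $\alpha\xi^{(j)}$ have at most simple poles, and
\begin{equation}\label{res}
 \Res_p\xi^{(j)}=\bar\alpha\,\xi^{(j-1)}=\bar\alpha\,\bar\xi^{(j-1)},\qquad
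 \Res_p(\alpha\xi^{(j)})=\xi^{(j)}-\alpha\bar\alpha\,\xi^{(j-1)}=\bar\xi^{(j)} .
\end{equation}
Taking $r=3$ and $j=1$ shows that $\bar\xi$ is regular and integral on
$U_2(S\cup\bar p)$. If $p=\bar p$, then $\bar\xi=\xi$. If $p\neq\bar p$, then $\xi$ and
$\alpha$ are regular along $Z_{\bar p}$, so $\bar\xi=\xi+\bar\alpha\alpha$ has a simple
pole there with residue $\alpha$. In both cases $\xi=\bar\xi-\bar\alpha\alpha$.
Thus $(p,\alpha,\xi)$ and $(\bar p,\bar\alpha,\bar\xi)$ play symmetric roles.

Put $\gamma_{2j}=\xi^{(j)}$ and $\gamma_{2j+1}=\alpha\xi^{(j)}$, and define
$\bar\gamma_j$ likewise. These forms are integral by Lemma \ref{cycle}.
By \eqref{res} and symmetry,
\[
 \Res_p(\gamma_{j}a)=\bar\gamma_{j-1}a,\qquad
 \Res_{\bar p}(\bar\gamma_{j}a)=\gamma_{j-1}a\qquad(j\geq1).
\]
We claim that $H^*(U_r(S\cup p),\Z)$ is free on the $\gamma_ja$ of degree $\leq r$,
and likewise for $\bar p$. This is trivial for $r=0$. Suppose both statements hold
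for $r-1$. Then integral lifts of the $\gamma_ja$ of degree $\leq r$ with $j\geq1$
are sent by $\Res_p$ to a basis of its torsion free target. So \eqref{gysin} breaks
into short exact sequences. By $(*_S)$ the kernel of $\Res_p$ is free on the
$\gamma_0a$ of degree $\leq r$. The same argument applies to $\bar p$.
This proves the claim, hence $(*_{S\cup p})$ and Theorem \ref{mainA}. ~~$\square$

\section{Marked Mumford systems}

\subsection{The systems and their cohomology}

Let $n=2g+1$ or $2g+2$, and let $R$ be a finitely generated $\C$-algebra.

\begin{definition}
A \emph{marked curve} over $R$ consists of a monic $f\in R[x]$ of degree $n$ and a
finite set $T$ of points $p=(e_p,c_p)\in R^2$ with $c_p^2=f(e_p)$. For distinct
$p,p'\in T$ we require either that $e_p-e_{p'}$ is a unit, or that $p'$ equals
$\bar p=(e_p,-c_p)$ and $c_p$ is a unit. The marked curve is
\emph{generically smooth} if $R$ is a domain and the discriminant of $f$ is not zero.
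\end{definition}

For $R=\C$ every finite subset of the curve $y^2=f(x)$ is allowed. Counting also
the points at infinity, we put
\[
 s=|T|+n-2g,\qquad m=|\{e_p:p\in T\}|+1 .
\]

Let $0\leq r\leq g$. In \eqref{lax}, take $u$ and $w$ monic of degrees $r$ and $n-r$,
and $v$ of degree $<r$. Let $\A_r(T)$ be the $R$-algebra generated by the
coefficients of $u,v,w$ and by variables $z_p$ $(p\in T)$, with the relations
\begin{equation}\label{rel}
 uw+v^2=f,\qquad u(e_p)z_p=v(e_p)+c_p,\qquad (c_p-v(e_p))z_p=w(e_p).
\end{equation}
The last two say that ${}^t(z_p,1)$ is an eigenvector of $l(e_p)$ with eigenvalue
$c_p$. Such variables are familiar from B\"acklund transformations \cite{KV}.
Write $w=Qu+\hat w$ with $\deg\hat w<r$, and put
\[
 \psi_p(x)=(z_p^2-Q(e_p))\,u(x)-2z_pv(x)-\hat w(x).
\]
With $D(x)=\sum_{i=1}^rx^{r-i}D_i$, we set
\begin{equation}\label{flow}
\begin{split}
 D(x')u(x)&=\frac{u(x)v(x')-v(x)u(x')}{x-x'},\\
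 D(x')v(x)&=\frac{\hat w(x)u(x')-u(x)\hat w(x')}{2(x-x')},\\
 D(x')z_p&=-\frac{\psi_p(x')-\psi_p(e_p)}{2(x'-e_p)} .
\end{split}
\end{equation}
No formula is needed for $w$, which is the quotient of $f-v^2$ by $u$.
The leading coefficient of the last line is the Riccati equation
\begin{equation}\label{riccati}
 D_1z_p=-\tfrac12\bigl(z_p^2-Q(e_p)\bigr).
\end{equation}
We shall see that in both cases of the next theorem, \eqref{flow} defines commuting
$R$-linear derivations of $\A_r(T)$. Let
$C_r^*(T)=\A_r(T)\otimes\Lambda[dt_1,\dots,dt_r]$, with $d=\sum dt_i\wedge D_i$.

\begin{theorem}\label{mainB}
Let $0\leq k\leq r\leq g$.
\\
(i) For a generically smooth marked curve over $R$, the $R$-module
$H^k(C_r^*(T))$ is free of rank $h_k(s,m)$, and its formation commutes with
every base change.
\\
(ii) For every monic $f\in\C[x]$ of degree $n$ and every finite set $T$ of points
of $y^2=f(x)$, we have $\dim H^k(C_r^*(T))=h_k(s,m)$.
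\end{theorem}

Part (ii) follows from (i) by specialization. Indeed, take one variable $c_e$ for
each $e\in\{e_p\}$, and consider the curve $c_e^2=f(e)+\tau$, which is finite and
flat over the $\tau$-line. Choose an irreducible component through a point with
$\tau=0$ given by $T$, and invert $c_e$ whenever $T$ has two points over $e$.
Over the resulting ring, $f+\tau$ and the appropriate points $(e,\pm c_e)$ form a
generically smooth marked curve which specializes to $(f,T)$.

In (i), the assertion on base change follows once the terms and the cohomology of
the complex are known to be free, since such a bounded complex splits.

\subsection{Lemmas on $\A_r(T)$}

Throughout \S\S3.2--3.4 the marked curve is generically smooth. A
\emph{smooth fiber} is a specialization $R\to\C$ at which $f$ has no multiple zero.
We shall often use that an element of a free $R$-module is zero if it vanishes in
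all smooth fibers.

\begin{lemma}\label{smooth}
Let $R=\C$, let $X$ be the smooth projective model of $y^2=f(x)$, and let $S$ be the
union of $T$ and the points at infinity. Then $\A_r(T)$ is the affine ring of
$U_r(S)$, and $C_r^*(T)$ is its de Rham complex, with
\begin{equation}\label{mu}
 dt_i=-\mu_{r-i},\qquad \mu_i=(x^i\,dx/y)_{[r]} .
\end{equation}
For an affine point $p\notin T$, the function $1/z_p$ is a local equation of
$Z_p\subset U_r(S)$, and $D_1(1/z_p)=\frac12$ on $Z_p$.
\end{lemma}
{\it Proof.}
For $T=\emptyset$, a pair $(u,v)$ with $u\mid f-v^2$ is the same as a subscheme
$\{u(x)=0,\ y=v(x)\}$ of length $r$ of the affine curve which embeds in the $x$-line.
These form the open subscheme $U_r(S)$ of the Hilbert scheme $Y(r)$; this is the
construction of \cite{Mum}, Chapter IIIa, \S1.

Let $p=(e,c)$. The set $Z_p$ is given by $u(e)=c-v(e)=0$. Since
$u(e)w(e)=c^2-v(e)^2$, the two equations for $z_p$ have a unique solution where
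$u(e)$ or $c-v(e)$ is invertible. A solution over a point of $Z_p$ would require
$v(e)+c=w(e)=0$. Then $u,v,w$ would all vanish at $e$, and $e$ would be a multiple
zero of $f$. So adjoining $z_p$ removes $Z_p$. We also see that
$1/z_p=u(e)/(v(e)+c)=(c-v(e))/w(e)$ is regular near $Z_p$ and vanishes on it.

The cotangent space of $U_r(S)$ at $(u,v)$ is $(\C[x]/u)\,dx/y$, so
$\mu_0,\dots,\mu_{r-1}$ is a frame of closed forms. Let $D_i$ be the commuting vector
fields dual to the $dt_i$ of \eqref{mu}. At a general divisor $\sum_j(x_j,y_j)$ put
$\partial_j=y_j\,\partial/\partial x_j$, so that $D(x_j)=-\partial_j$. From
$u=\prod_j(x-x_j)$, $v(x_j)=y_j$ and $z_p=(v(e)+c)/u(e)$ we get
\[
 \partial_ju(x)=-\frac{y_j\,u(x)}{x-x_j},\qquad
 \partial_jv(x)=\frac{w(x_j)\,u(x)}{2(x-x_j)},\qquad
 \partial_jz_p=\frac{w(x_j)+2z_py_j}{2(e-x_j)} .
\]
As $\psi_p(e)=0$ by \eqref{rel}, this verifies \eqref{flow} at $x'=x_1,\dots,x_r$.
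Both sides have degree $<r$ in $x'$, so \eqref{flow} holds. Finally
\eqref{riccati} gives $D_1(1/z_p)=\frac12$ on $Z_p$, so $1/z_p$ vanishes to order
one. ~~$\square$

\medskip
Now let $r\geq1$, let $p=(e,c)\notin T$, and suppose that $(f,T\cup p)$ is a marked
curve. Then $(f,T\cup\bar p)$ is one too. We write
\[
 \A=\A_r(T),\qquad \A^+=\A_r(T\cup p),\qquad
 \A^\flat=\A_{r-1}(T\cup\bar p),\qquad z=z_p ,
\]
and we mark the objects belonging to $\A^\flat$ with $\flat$.

\begin{lemma}\label{restrict}
There is an isomorphism $\A/(u(e),v(e)-c)\simeq\A^\flat$ which induces $i_p$ on
smooth fibers.
\end{lemma}
{\it Proof.}
Writing $z^\flat=z^\flat_{\bar p}$, make the substitution
\[
 u=(x-e)u^\flat,\qquad v=v^\flat-z^\flat u^\flat,\qquad
 (x-e)w=w^\flat+2z^\flat v^\flat-(z^\flat)^2u^\flat .
\]
It can be solved uniquely for the $\flat$ variables, and it preserves $uw+v^2$.
The condition $v(e)=c$ and the vanishing at $e$ of the last right hand side are
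together equivalent to the two relations \eqref{rel} for $z^\flat$. Moreover
$l^\flat G=Gl$ with
$G=\left(\begin{smallmatrix}x-e&z^\flat\\0&1\end{smallmatrix}\right)$.
So if $p'\in T$ and $e_{p'}-e$ is a unit, the relations for $z_{p'}$ are equivalent to
those for $z^\flat_{p'}=(e_{p'}-e)z_{p'}+z^\flat$. If $\bar p\in T$, the relations for
$z_{\bar p}$ reduce to $-2cz_{\bar p}=w(e)$ with $c$ a unit, and this variable is
eliminated. ~~$\square$

\begin{lemma}\label{free}
Each $\A_r(T)$ is a free $R$-module, and \eqref{flow} defines commuting derivations
of it. In the situation above put $F_j=\sum_{i\leq j}\A z^i\subset\A^+$. Then
$\A\simeq F_0$, and $a\mapsto az^j$ induces $\A^\flat\simeq F_j/F_{j-1}$ for all
$j\geq1$.
\end{lemma}
{\it Proof.}
We prove freeness by induction on $r+|T|$. If $r=0$ the ring is $R$.
If $T=\emptyset$ it suffices to treat $R=\F=\C[f_1,\dots,f_n]$, where
$f=x^n+\sum f_ix^{n-i}$. Then $\A_r(\emptyset)$ is the polynomial ring in the $n+r$
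coefficients of $u,v,w$. We grade it so that $x,u(x),v(x),w(x)$ are homogeneous of
degrees $1,r,n/2,n-r$. All generators have positive degree, and $\deg f_i=i$.
The fiber over $f=x^n$ has dimension at most $r$, because for each $v$ the
polynomial $x^n-v^2$ has finitely many monic divisors. So $f_1,\dots,f_n$ is a
homogeneous regular sequence, and the ring is a graded free $\F$-module.

Suppose now that $\A$ and $\A^\flat$ are free. By \eqref{rel} and
Lemma \ref{restrict}, the maps $\A\to F_0$ and $\A^\flat\to F_j/F_{j-1}$ are well
defined and surjective. The map $\A\to\A^+$ is injective on smooth fibers, hence
injective. If $az^j\in F_{j-1}$, then on each smooth fiber $az^j$ has a pole of order
less than $j$ along $Z_p$. By Lemma \ref{smooth}, $a$ vanishes on $Z_p$.
So $a=0$ in $\A^\flat$. Thus all the maps are bijective, and $\A^+$ is free.

The formulas \eqref{flow} preserve the relations and commute, because they do so on
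all smooth fibers. ~~$\square$

\subsection{Proof of Theorem \ref{mainB} (i) for $T=\emptyset$}\label{unmarked}

We may assume $r\geq1$ and $R=\F$, graded as above. Then $\deg\mu_i=i+1-n/2$ and
$\deg D_i=n/2-r+i-1>0$. Let $C_\tau^*$ be the graded complex for $f=x^n+\tau$ over
$\C[\tau]$, and let $C^*_{\tau=0}$, $C^*_{\tau=1}$ be its fibers. We write
$\ch M=\sum_jq^j\dim M^{(j)}$ and $[a]=1-q^a$. Since the $f_i$ form a regular sequence,
\begin{equation}\label{chC}
 \ch C^r_{\tau=0}=q^{r(r+1-n)/2}\binom{n}{r}_{\!q}\ \prod_{i=0}^{r-1}\frac1{[n/2-i]} .
\end{equation}
For $n=2g+1$ and $r=g$, the complex $K^*$ below, its exactness and the use of
characters are due to Nakayashiki and Smirnov \cite{NS}. The additional ingredient
is the injectivity in Step 3.

{\it Step 1: closed forms.}
Reducing $x^i$ modulo $u$ expresses each $\mu_i$ through $\mu_0,\dots,\mu_{r-1}$.
So all $\mu_i$ are closed homogeneous elements of $C^1_\tau$. The polynomial
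\[
 \phi(x)=\sum_i\phi_ix^i=\sum_{k=1}^r\frac{v(x)-v(x_k)}{x-x_k}-\frac{dv}{dx}(x),
\]
where the $x_k$ are the roots of $u$, has degree $<r$ and coefficients in $C_\tau^0$.
On smooth fibers,
\[
 \eta:=\sum_i\phi_i\mu_i
 =\sum_{j<k}\frac{y_j-y_k}{x_j-x_k}\Bigl(\frac{dx_j}{y_j}+\frac{dx_k}{y_k}\Bigr).
\]
Put $\kappa_i=i+1-n/2$. Then
\[
 (\partial_1-\partial_2)\frac{y_1-y_2}{x_1-x_2}
 =\frac12\Bigl(\frac{\partial}{\partial x_1}-\frac{\partial}{\partial x_2}\Bigr)
   \frac{f(x_1)-f(x_2)}{x_1-x_2}
 =\sum_{i=0}^{n-2}\kappa_i\,x_1^ix_2^{n-2-i}.
\]
Hence $d\eta=\sum_{i<g}\kappa_i\,\mu_i\wedge\mu_{n-2-i}$, that is,
\begin{equation}\label{bilinear}
 \sum_{i<g}\mu_i\wedge(\kappa_i\mu_{n-2-i}+d\phi_i)=0 .
\end{equation}
Let $L$ be the vector space with basis $\lambda_0,\dots,\lambda_{n-2}$, where
$\deg\lambda_i=\kappa_i$, and put
\[
 \omega=\sum_{i<g}\lambda_i\wedge\lambda_{n-2-i},\qquad
 E^k=\Lambda^kL/\omega\wedge\Lambda^{k-2}L .
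\]
As $\omega$ has rank $2g$, multiplication by it is injective on $\Lambda^kL$ for $k<g$.
Send $\lambda_{n-2-i}$ to $\kappa_i\mu_{n-2-i}+d\phi_i$ for $i<g$, and each remaining
$\lambda_i$ to $\mu_i$. By \eqref{bilinear} this gives a degree preserving algebra map
$\iota:E^*\to C^*_\tau$, whose image consists of closed forms.

The forms $x^idx/y$ $(0\leq i\leq n-2)$ are a basis of $H^1$ of the affine curve
$y^2=x^n+1$, and $\kappa_i\neq0$ for $i<g$. By $(*_S)$ with $m=1$, the ring
$H^*(C^*_{\tau=1})$ is therefore generated by the classes $\iota(\lambda_i)$.
Also $\dim E^k=h_k(s,1)$ for $k\le r$. Thus
\begin{equation}\label{tau1}
 \iota:E^k\xrightarrow{\ \sim\ }H^k(C^*_{\tau=1})\qquad(k\leq r).
\end{equation}

{\it Step 2: a resolution.}
Let $\D=\C[D_1,\dots,D_r]$, and write $dt_i=-\lambda_{r-i}$ in $L$. Let
$K^k=\D\otimes E^k$ for $0\leq k\leq r$, with differential
$\delta=\sum D_i\otimes dt_i\wedge$. We check that $K^*$ is exact in degrees $k<r$.
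This holds for $\D\otimes\Lambda L$, which is a Koszul complex tensored with an
exterior algebra. Let $a\in\D\otimes\Lambda^kL$ satisfy $\delta a=\omega a'$. Then
$\omega\,\delta a'=0$, so $\delta a'=0$ and $a'=\delta a''$. Hence $a-\omega a''$ is a
cocycle, and so a coboundary, as required.

Thus $K^*$ is a minimal free resolution of $M=K^r/\delta K^{r-1}$. Using
$\ch\Lambda^kL=q^{k(k+1-n)/2}\binom{n-1}{k}_q$ and
$[n-r]-q^{n/2-r}[r]=(1+q^{n/2})[n/2-r]$, we find
\[
 \frac{\ch M}{\ch\D}=\ch\Lambda^rL-\ch\Lambda^{r-1}L
 =q^{r(r+1-n)/2}\binom{n}{r}_{\!q}\frac{[n/2-r]}{[n/2]} .
\]
Since $\ch\D=\prod_{i=1}^r[n/2-i]^{-1}$, comparison with \eqref{chC} gives
\begin{equation}\label{samech}
 \ch M=\ch C^r_{\tau=0}.
\end{equation}

{\it Step 3: injectivity.}
Let $\D$ act on the coefficients of $r$-forms. For $a\in E^{r-1}$ we have
$\sum D_i(dt_i\wedge\iota a)=d\iota a=0$. So $\iota$ induces a $\D$-linear map
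$\ev:M\to C^r_\tau$. We claim that its specialization $\ev_1:M\to C^r_{\tau=1}$ is
injective.

The Koszul complex identifies $\Tor_j^\D(\C,C^r_{\tau=1})$ with
$H^{r-j}(C^*_{\tau=1})$. For $j=1$, an $(r-1)$-form $\beta$ corresponds to the tuple
$(dt_i\wedge\beta)_i$. By \eqref{tau1}, $\ev_1$ is bijective on $\Tor_0$.
It is surjective on $\Tor_1$, because for $a\in E^{r-1}$ the tuple
$(dt_i\wedge a)_i$ is a Koszul $1$-cycle of $M$ with image $\iota a$.

We conclude as in Stallings' theorem \cite{St}. Let $\fm=(D_1,\dots,D_r)$.
We have shown that $N\otimes^{\mathbf L}_\D\mathrm{Cone}(\ev_1)$ has no homology in
degrees $\leq1$ when $N=\D/\fm$. This property is stable under extensions, so it
holds for $N=\D/\fm^j$. Hence $\ev_1$ is bijective modulo $\fm^j$ for all $j$.
Its kernel lies in $\bigcap_j\fm^jM$, which is zero by the grading.
This proves the claim.

Now extend $\ev$ to a graded map $M\otimes\C[\tau]\to C^r_\tau$. If a homogeneous
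element $\sum a_j\tau^j$ lies in its kernel, then $\sum a_j=0$ by the claim.
The $a_j$ have distinct degrees, so they all vanish. The map is therefore injective,
and by \eqref{samech} it is bijective. Setting $\tau=0$ gives $M\simeq C^r_{\tau=0}$.
So, as graded spaces,
\begin{equation}\label{tau0}
 H^k(C^*_{\tau=0})\simeq\Tor^\D_{r-k}(\C,M)=E^k\qquad(k\leq r).
\end{equation}

{\it Step 4: freeness.}
Choose a homogeneous basis of a graded complement to the cocycles in $C^*_{\tau=0}$,
and lift it to homogeneous elements $a_\nu$ of the complex $C^*_r(\emptyset)$ over $\F$.
By the graded Nakayama lemma, the $a_\nu$, the $da_\nu$ and homogeneous lifts of a
basis of $H^*(C^*_{\tau=0})$ form an $\F$-basis of $C_r^*(\emptyset)$. The $a_\nu$ and
$da_\nu$ span a contractible subcomplex. By \eqref{tau0} the quotient is a complex of
free modules of ranks $h_k(s,1)$. On every smooth fiber its cohomology has these same
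dimensions, by Theorem \ref{mainA}. So its differential vanishes on all smooth fibers,
and is zero. ~~$\square$

\subsection{Proof of Theorem \ref{mainB} (i) in general}

We use induction on $r+|T|$. The case $r=0$ is trivial, and $T=\emptyset$ has just
been treated. We pass from $T$ to $T\cup p$ in the notation of Lemma \ref{free}.
Put $N=\A^+/\A$. By \eqref{riccati},
\[
 D_1(az^j)\equiv-\tfrac j2\,az^{j+1}\pmod{F_j}\qquad(a\in\A).
\]
So $D_1$ maps $F_j/F_{j-1}$ isomorphically onto $F_{j+1}/F_j$ for $j\geq1$.
It follows that $D_1$ is injective on $N$ and that $N=D_1N\oplus\A^\flat z$.
Let $\rho:N\to\A^\flat$ be the projection, with $\rho(D_1N)=0$ and $\rho(az)=a$.
These statements remain true after any base change. We claim that
\begin{equation}\label{rho}
 \rho\circ D_i=D^\flat_{i-1}\circ\rho\qquad(2\leq i\leq r).
\end{equation}

It suffices to check this on a smooth fiber. Near a point of $Z_p$, use
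$t_1,\dots,t_r$ as analytic coordinates on $U_r(S)$. By Lemma \ref{smooth}, $Z_p$ is a
graph $t_1=\varphi(t_2,\dots,t_r)$, and $z$ has the polar part $2/(t_1-\varphi)$.
By \eqref{mu}, $dt_i$ restricts on $Z_p$ to $dt^\flat_{i-1}$ for $i\geq2$. The operation
\[
 a\longmapsto\frac1{4\pi\sqrt{-1}}\oint a\,dt_1
\]
around $t_1=\varphi$ kills $\A$ and $D_1\A^+$, and sends $az$ to $a|_{Z_p}$ for
$a\in\A$. So it equals $\rho$, and \eqref{rho} follows by differentiating under the
integral sign.

Map $N\otimes\Lambda[dt_1,\dots,dt_r]$ onto $C_{r-1}^{*-1}(T\cup\bar p)$ by
contracting $dt_1$, applying $\rho$, and replacing $dt_i$ by $dt_{i-1}^\flat$.
By \eqref{rho} this anticommutes with $d$. Its kernel is the cone of the isomorphism
induced by $D_1:N\to D_1N$, and so is acyclic. We obtain a long exact sequence
\[
 \cdots\to H^k(C_r^*(T))\to H^k(C_r^*(T\cup p))\to H^{k-1}(C_{r-1}^*(T\cup\bar p))
 \xrightarrow{\ \partial\ }H^{k+1}(C_r^*(T))\to\cdots,
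\]
and a compatible sequence for each fiber. By induction, the source and the target of
$\partial$ are free and commute with base change. Now \eqref{betti} gives
\begin{align*}
 h_k(s+1,m)&=h_k(s,m)+h_{k-1}(s,m),\\
 h_k(s+1,m+1)&=h_k(s,m)+h_{k-1}(s+1,m+1),
\end{align*}
which apply when $\bar p\in T$ and when $\bar p\notin T$ respectively.
So by Theorem \ref{mainA} and a count of dimensions, $\partial$ vanishes on every
smooth fiber. Hence $\partial=0$, and
\begin{equation}\label{short}
 0\to H^k(C_r^*(T))\to H^k(C_r^*(T\cup p))\to H^{k-1}(C_{r-1}^*(T\cup\bar p))\to0
\end{equation}
is exact. The middle term is thus free of the asserted rank. ~~$\square$

\begin{remark}
The marked points must be distinct. Let $r=1$ and $f=x^n$, and attach two variables
$z_1,z_2$ to the single point $(0,0)$. Setting $u=x$ and $v=0$ gives the quotient ring
$\C[z_1,z_2]$, on which $D_1=-\frac12(z_1^2\partial_{z_1}+z_2^2\partial_{z_2})$.
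This operator maps forms of degree $j$ to forms of degree $j+1$, so it has a non-zero
cokernel in every degree. Hence $H^1$ is infinite dimensional.
\end{remark}

\subsection{Mumford, even Mumford and hyperelliptic Prym systems}

Take $r=g$. For $T=\emptyset$ and $R=\F$ we obtain the Mumford system $(n=2g+1)$ and
the even Mumford system $(n=2g+2)$. The flows \eqref{flow} agree with those of
\cite{IY}, \S\S3.1--3.2, where $(Q(x_1)-Q(x_2))/(x_1-x_2)$ is denoted by
$\alpha(x_1+x_2)$.

Next let
\[
 R=\C[f_1,\dots,f_{2g+1},c],\qquad
 f=x^{2g+2}+f_1x^{2g+1}+\dots+f_{2g+1}x+c^2,\qquad T=\{(0,c)\}.
\]
Put $\tilde v=v-zu$ and $\tilde w=w+2zv-z^2u$. The relations \eqref{rel} become
\[
 u\tilde w+\tilde v^2=f,\qquad \tilde v(0)=-c,\qquad \tilde w(0)=0 .
\]
So $\A_g(T)$ is the polynomial ring in the coefficients of $u$, $\tilde v$ and
$\tilde w/x$, where $\deg\tilde v\leq g$. The Lax matrices of the hyperelliptic Prym
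systems (\cite{IY}, \S3.3) are exactly those whose entries, in the order $u,v,w$, are
\begin{align*}
 &\bigl(u(x^2),\ \tilde v(x^2)/x,\ \tilde w(x^2)/x^2\bigr)\text{ with }c=0
   &&\text{for (I)},\\
 &\bigl(xu(x^2),\ \tilde v(x^2),\ \tilde w(x^2)/x\bigr)&&\text{for (II)}.
\end{align*}
The ring of integrals is $R/(c)$ for (I), and $\C[f_1,\dots,f_{2g+1},c^2]$ for (II).
Under this substitution the Prym flows act on $u$ by the first line of \eqref{flow},
with $\tilde v$ in place of $v$; this replacement does not change that line.
They preserve $f$, and the function field of the phase space is algebraic over the
field generated by the coefficients of $u$ and $f$. So they coincide with our $D_i$.
The gradings also agree, with $\deg z=1$ and $\deg c=g+1$.

For each of the four systems, let $C^*$ be the complex over the whole phase space,
$C_f^*$ the complex of a level set, and $C_0^*$ the complex at which all $f_i$ vanish.

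\begin{theorem}\label{four}
For the Mumford system, the even Mumford system and the two hyperelliptic Prym systems,
$H^k(C^*)$ is free over the ring of integrals, and it specializes to $H^k(C_f^*)$ for
every $f$. For $0\leq k\leq g$ the dimension of $H^k(C_f^*)$ is given by the middle
column below, and $\ch H^k(C_0^*)$ is the coefficient of $t^k$ in the right column.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|l}
\text{Mumford}&\binom{2g}{k}-\binom{2g}{k-2}&
  (1-t^2)\prod_{i=1-g}^{g}(1+q^{i-1/2}t)\\
\text{even Mumford}&\binom{2g+1}{k}-\binom{2g+1}{k-2}&
  (1-t^2)\prod_{i=-g}^{g}(1+q^{i}t)\\
\text{Prym (I)}&\binom{2g+2}{k}&(1+t)\prod_{i=-g}^{g}(1+q^{i}t)\\
\text{Prym (II)}&2\binom{2g+2}{k}&(1+q^{g+1})(1+t)\prod_{i=-g}^{g}(1+q^{i}t)
\end{array}
\]
\end{theorem}
{\it Proof.}
Freeness, specialization and the dimensions follow from Theorem \ref{mainB} (i).
For (II) we use that $R$ is free over the ring of integrals, with basis $1,c$.
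The first two characters are given by \eqref{tau0}.

For (I), apply \eqref{short} with $T=\emptyset$ and $p=\bar p=(0,0)$, and specialize
to $f=x^n$. For every $r$ we have $\deg z=n/2-r=-\deg dt_1$, so the sequence preserves
degrees. By induction on $r$ we get $\ch H^k(C_0^*)=\sum_{j\leq k}\ch E^j$.
Thus the third generating function is the second divided by $1-t$.
For (II) the basis $1,c$ contributes the factor $1+q^{g+1}$. ~~$\square$

\medskip
The $q$-Euler characteristics in \cite{IY}, Theorems 3.5 and 3.8, are the alternating
sums of these characters. By the graded Nakayama lemma, the ring of observables of
each system is generated, over the integrals and the flows, by $\dim H^g(C_0^*)$
elements and by no fewer.

\begin{thebibliography}{99}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris,
\emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{CN}
K.~Cho and A.~Nakayashiki,
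Differential structure of Abelian functions, arXiv:math/0604267.

\bibitem{FM}
A.~Faulkner Valiente and M.~Miller Eismeier,
A Lefschetz decomposition over $\Z$, and applications, arXiv:2507.00844.

\bibitem{FV}
R.~L.~Fernandes and P.~Vanhaecke,
Hyperelliptic Prym varieties and integrable systems,
Comm. Math. Phys. \textbf{221} (2001), 169--196.

\bibitem{IY}
R.~Inoue and T.~Yamazaki,
Cohomological study on variants of the Mumford system, and integrability of the
Noumi--Yamada system, arXiv:math-ph/0501048.

\bibitem{KV}
V.~Kuznetsov and P.~Vanhaecke,
B\"acklund transformations for finite-dimensional integrable systems: a geometric
approach, J. Geom. Phys. \textbf{44} (2002), 1--40.

\bibitem{Mum}
D.~Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{N1}
A.~Nakayashiki,
On the cohomology of theta divisors of hyperelliptic Jacobians, arXiv:math/0010006.

\bibitem{N2}
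A.~Nakayashiki, On hyperelliptic Abelian functions of genus 3, arXiv:0809.3303.

\bibitem{NS}
A.~Nakayashiki and F.~A.~Smirnov,
Cohomologies of affine Jacobi varieties and integrable systems,
arXiv:math-ph/0001017.

\bibitem{Ong}
B.~W.~Ong, The homotopy type of the symmetric products of bouquets of circles,
Internat. J. Math. \textbf{14} (2003), 489--497.

\bibitem{Seg}
G.~Segal, The topology of spaces of rational functions,
Acta Math. \textbf{143} (1979), 39--72.

\bibitem{St}
J.~Stallings, Homology and central series of groups,
J. Algebra \textbf{2} (1965), 170--181.

\end{thebibliography}

\end{document}
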